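\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Mb}{\mathcal{M}^{b}}
\newcommand{\Msh}{\mathcal{M}^{\mathrm{sh}}}
\newcommand{\Mp}{\mathcal{M}^{>}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Supermodular minimality of Shearer's point process and the threshold of the continuum Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shearer's point process is known to have the smallest avoidance function among the one-dependent point processes of a given intensity.
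This work shows that it minimises all supermodular functionals at once.
It also shows that Shearer's point process is negatively associated, which answers a question of Hofer-Temmel.
A new Lov\'asz Local Lemma on metric spaces improves the Fern\'andez--Procacci condition and is exact on finite forests.
It raises the lower bound on the normalised radius of convergence of the cluster expansion of hard discs from $0.5107$ to $0.555$.
In high dimension, a matching upper bound determines the first three corrections to the classic constant $1/e$.
\end{abstract}

\noindent Keywords: one-dependent point process; supermodular order; negative association; Lov\'asz Local Lemma; hard-sphere model

\tableofcontents

\section{Introduction}

A simple \emph{point process} (PP) on a metric space is \emph{$1$-dependent}, if the presence of a point carries no information about the configuration at distance one or more from it.
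On a graph, such a PP is a family of events with a dependency graph, the object of the \emph{Lov\'asz Local Lemma} (LLL)~\cite{EL}.
Shearer~\cite{Sh} found the family with the smallest probability of no event occurring.
Scott and Sokal~\cite{SS} identified its domain of existence with the domain of convergence of the cluster expansion of the hard-core gas.

Hofer-Temmel~\cite{HT} carried this theory to complete separable metric spaces.
His main theorem splits the intensity measures into two phases.
In the \emph{zero phase}, some $1$-dependent PP hits a bounded set almost surely.
In the \emph{positive phase}, the conditional avoidance probabilities of all $1$-dependent PPs are bounded below by those of \emph{Shearer's PP}, the only one with a hard core of radius one.
His LLL places a homogeneous intensity on $\R^d$ in the positive phase, if a unit ball contains on average at most $1/e$ points.
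This paper strengthens the extremal property and locates the boundary between the phases.

First, Section~\ref{sec_sm} replaces avoidance probabilities by arbitrary supermodular functionals.
Shearer's PP is the least $1$-dependent PP in the supermodular order, whenever it exists.
For diffuse intensities, there is no least element otherwise.
The earlier results of this kind known to me are the avoidance bound~\cite{Sh,HT} and, for complete graphs, the extremality of mutually exclusive risks by Dhaene and Denuit~\cite{DD}.
The proof runs Shearer's induction, in the continuum form of~\cite{HT}, over all functionals simultaneously.
It also gives the negative association of Shearer's PP, left open in~\cite[Section 7.1]{HT}.

Second, Section~\ref{sec_lll} presents a new LLL.
The benchmark is the condition of Fern\'andez and Procacci~\cite{FP}, turned into a LLL in~\cite{BFPS} and extended to the continuum in~\cite{FPS,NF}.
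For hard discs it gives $0.5107$ in place of $1/e$~\cite{FPS}, the best published value known to me.
There are further refinements on graphs~\cite{KSX,Te,JK}.
The closest one is by Jansen and Kolesnikov~\cite{JK}, from whom the idea of exploiting overlapping neighbourhoods comes.
The proof here is variational instead of inductive.
It borrows the approach of Chayes, Chayes and Lieb~\cite{CCL} to the inverse problem at positive fugacity.

Third, Section~\ref{sec_threshold} shows that the new LLL is optimal in high dimension, up to and including the third correction to $1/e$.
These results concern the disc of convergence of the cluster expansion.
Uniqueness of the hard-sphere Gibbs measure at positive fugacity is a different problem, and is known far beyond this disc~\cite{GJMPPS}.

Section~\ref{sec_basics} collects basic facts.
Sections~\ref{sec_proof_sm} to~\ref{sec_proof_threshold} prove the three groups of results in order.
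References to~\cite{HT} follow the numbering of its extended arXiv version.

\section{Results}

\subsection{The generating function and Shearer's point process}

Let $(\X,\delta)$ be a complete separable metric space and $\Mb$ the set of its boundedly finite Borel measures.
All sets are Borel and all functions measurable.
Identify a simple PP $\xi$ with its set of points and put $\xi_B:=\xi\cap B$.
Let $U(x)$ be the open unit ball around $x$.
For a tuple $y=(y_1,\dots,y_n)$, let $U(y):=\bigcup_i U(y_i)$ and $y_{<i}:=(y_1,\dots,y_{i-1})$.
Call $y$ \emph{hard-core}, if its entries have mutual distance at least one, and let $h_n(y)$ be the indicator of this.
A graph becomes a metric space with distance $2/3$ between adjacent vertices and $4/3$ between other distinct vertices.

For $M\in\Mb$, let $\C(M)$ be the class of simple PPs $\xi$ with
\begin{equation}\label{eq_dep}
 \E\sum_{x\in\xi} g(x,\xi\setminus U(x))=\int \E\, g(x,\xi\setminus U(x))\,M(\dd x)
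 \qquad\text{for all }g\ge0\,.
\end{equation}
These are the weak $1$-dependent PPs with intensity measure $M$ of~\cite[Section 3]{HT}.
Section~\ref{sec_basics} comments on strong $1$-dependence.
For bounded $A,B$, let
\[
 Z(B)=Z(B,M):=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{B^n}h_n\,\dd M^n\,,
 \qquad
 z(A,B)=z(A,B,M):=\frac{Z(A\cup B)}{Z(B)}\,.
\]
Let $\Msh$ and $\Mp$ be the sets of $M$ with $Z(B)\ge0$ and $Z(B)>0$ respectively, for all bounded $B$.
By~\cite{HT}, Shearer's PP $\eta=\eta_M$ exists exactly on $\Msh$ and has avoidance function $Z$, and $\Mp$ is the positive phase.

\subsection{Uniform bounds on supermodular functionals}\label{sec_sm}

A \emph{functional} is a real function $F$ on the finite subsets of $\X$ whose increments $D_xF(\omega):=F(\omega\cup\{x\})-F(\omega)$ are uniformly bounded.
It is \emph{supermodular}, if $D_xD_yF\ge0$ for all $x\ne y$.

\begin{Thm}\label{thm_sm}
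Let $M\in\Msh$ and $\xi\in\C(M)$. For every supermodular functional $F$ and bounded $B$,
\begin{equation}\label{eq_sm}
 \E F(\xi_B)\ge\E F(\eta_B)\,.
\end{equation}
If $M\in\Mp$, then $B\mapsto\bigl(\E F(\xi_B)-\E F(\eta_B)\bigr)/Z(B)$ is increasing under inclusion.
\end{Thm}

For $F(\omega)=\one[\omega=\emptyset]$, the second statement reads $\Pb(\xi_A=\emptyset\mid\xi_B=\emptyset)\ge z(A,B)$.
This is the bound of~\cite[Theorems 1 and 4]{HT}.
Other admissible functionals are the Lipschitz directionally convex functions of finitely many counts.
So is $\phi(\sum_{x\in\omega}f(x))$, for bounded $f\ge0$ and Lipschitz convex $\phi$.
Hence each such linear statistic is smallest in the convex order under Shearer's PP.

No larger class of functionals works for all metrics and intensities.
Indeed, take the graph on $\omega\sqcup\{x,y\}$ whose only edge is $xy$.
Put mass $1$ on each point of $\omega$ and mass $1/2$ on $x$ and $y$.
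For $\xi$ with independent sites, $\E F(\xi)-\E F(\eta)=D_xD_yF(\omega)/4$.
The range of intensities is optimal, too.

\begin{Thm}\label{thm_converse}
Let $M\in\Mb$ be diffuse. If some $\mu\in\C(M)$ satisfies~\eqref{eq_sm} in place of $\eta$, for all $\xi$, $F$ and $B$, then $M\in\Msh$ and $\mu$ is Shearer's PP.
\end{Thm}

\begin{Thm}\label{thm_na}
For each $M\in\Msh$, Shearer's PP is negatively associated. That is, for disjoint bounded $A,B$ and bounded increasing $f,g$,
\[
 \E\bigl(f(\eta_A)g(\eta_B)\bigr)\le\E f(\eta_A)\,\E g(\eta_B)\,.
\]
\end{Thm}

\subsection{A sufficient condition with overlaps}\label{sec_lll}

For $N\in\Mb$ and bounded $D$, let
\begin{equation}\label{eq_psi}
 \Psi_N(D):=\sum_{n\ge0}\frac1{n!}\int_{D^n}
 \frac{h_n(y)}{\prod_{i=2}^n\bigl(1+N(U(y_i)\cap U(y_{<i}))\bigr)}\,N^n(\dd y)\,.
\end{equation}

\begin{Thm}\label{thm_lll}
Let $M,N\in\Mb$. If
\begin{equation}\label{eq_lll}
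 \Psi_N(U(x))\,M(\dd x)\le N(\dd x)\,,
\end{equation}
then $M\in\Mp$ and, for all bounded $A,B$,
\[
 z(A,B)\ge\Psi_N(A\setminus B)^{-1}\ge\exp(-N(A\setminus B))\,.
\]
On a finite forest, every $M\in\Mp$ satisfies~\eqref{eq_lll} for some $N$.
\end{Thm}

Omitting the denominators in~\eqref{eq_psi} gives the Fern\'andez--Procacci condition.
Omitting $h_n$ as well gives the Koteck\'y--Preiss type condition behind the constant $1/e$.
On a graph of maximal degree $\Delta\ge3$, each overlap in $\Psi_N(U(x))$ contains $x$.
So constant weights $m$ give $\Psi_N(U(x))\le(1+m)(1+\frac m{1+m})^\Delta$.
The choice $m=1/(\Delta-2)$ recovers Shearer's optimal bound $(\Delta-1)^{\Delta-1}/\Delta^\Delta$.

The condition of~\cite[Proposition 2.4]{JK} involves an auxiliary measure $\mu$.
In the homogeneous case $\mu(U(x))\equiv\gamma$, it is~\eqref{eq_lll} for $N=e^\gamma\mu$, with each factor $1+N(\cdot)$ replaced by $e^{\mu(\cdot)}$.
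As $e^t<1+e^\gamma t$ on $]0,\gamma]$, Theorem~\ref{thm_lll} improves it term by term.

\subsection{The threshold in Euclidean space}\label{sec_threshold}

On $\R^d$, let $V_d$ be the volume of $U:=U(0)$ and $\nu$ the Lebesgue measure divided by $V_d$.
Integrals and convolutions on $\R^d$ refer to $\nu$.
The boundary between the two phases is
\[
 \lambda_d:=\sup\{\lambda\mid\lambda\nu\in\Mp\}\,.
\]
Equivalently, $\lambda_d/V_d$ is the radius of the largest disc on which the cluster expansions of the hard-sphere model converge in all bounded volumes~\cite[Section 4.2]{HT}.
The bound of~\cite[Corollary 11]{HT}, which is Ruelle's~\cite{Ru}, is $\lambda_d\ge1/e$.
Theorem~\ref{thm_lll} gives, in every dimension,
\begin{equation}\label{eq_hom}
 \lambda_d\ge\sup_{m>0}\frac m{\Psi_{m\nu}(U)}\,.
\end{equation}

\begin{Cor}\label{cor_discs}
$\lambda_2>0.555$.
\end{Cor}

Let $p:=\one_U$ and $\tau_j:=p^{*j}(0)$.
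Thus $\tau_j$ is the probability that a sum of $j-1$ independent uniform vectors in $U$ lies in $U$.
As $d\to\infty$,
\begin{equation}\label{eq_tau}
 \tau_3\sim\sqrt{\frac{27}{2\pi d}}\Bigl(\frac34\Bigr)^{d/2}\,,\qquad
 \tau_4\asymp\frac1{\sqrt d}\Bigl(\frac{16}{27}\Bigr)^{d/2}\,,
\end{equation}
whence $\tau_3\gg\tau_4\gg\tau_3^2$.

\begin{Thm}\label{thm_threshold}
As $d\to\infty$,
\[
 \log(e\lambda_d)=\frac{\tau_3}2+\frac{\tau_4}2-\Bigl(\frac56+o(1)\Bigr)\tau_3^2\,.
\]
The right-hand side of~\eqref{eq_hom} has the same expansion.
\end{Thm}

The Fern\'andez--Procacci condition reaches only the first term, because the second one comes from the overlaps.
The prominence of ring diagrams in high dimension is familiar from the virial series~\cite{FrP}.
This work does not determine $\lambda_d$ for any fixed $d\ge2$, nor the further terms of the expansion.

\section{About one-dependent PPs and the generating function}\label{sec_basics}

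Two results of~\cite{HT} enter without proof.
\begin{itemize}
\item[(H1)] For $M\in\Msh$, the PP $\eta_M$ is hard-core, has factorial moment measures $h_nM^n$ and avoidance function $Z$. Its independent $t$-thinning is $\eta_{tM}$~\cite[Theorem 3, Propositions 28 and 30]{HT}.
\item[(H2)] If $M\le M'\in\Mp$, then $M\in\Mp$. If also $B\subseteq B'$ and $A\cap B'=\emptyset$, then $z(A,B,M)\ge z(A,B',M')$~\cite[Theorem 7 and Proposition 19]{HT}.
\end{itemize}

\begin{Lem}\label{lem_char}
A hard-core PP lies in $\C(M)$, if and only if its factorial moment measures are $h_nM^n$. In this case $M\in\Msh$ and the PP is $\eta_M$.
\end{Lem}

\begin{proof}
For a hard-core $\xi$ and $x\in\xi$, one has $\xi\setminus\{x\}=\xi\setminus U(x)$.
Let $\alpha_n$ be the factorial moment measures.
Then~\eqref{eq_dep} gives
\[
 \alpha_{n+1}(\dd x,\dd y)=M(\dd x)\prod_{i=1}^n\one[y_i\notin U(x)]\,\alpha_n(\dd y)\,,
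\]
which is equivalent to $\alpha_n=h_nM^n$ for all $n$.
Conversely, expanding the product shows that this recursion implies~\eqref{eq_dep} for $g(x,\omega)=\one_B(x)\prod_{y\in\omega}(1-f(y))$, with $B$ bounded and $0\le f\le1$ of bounded support.
These $g$ determine both sides of~\eqref{eq_dep}.
Finally, inclusion--exclusion gives the avoidance function $Z$, which determines the law.
\end{proof}

A PP is \emph{strong $1$-dependent}, if its restrictions to sets at distance at least one are independent.
For atomic $M$, this implies~\eqref{eq_dep}.
In general, summing over the cells of finer and finer partitions gives~\eqref{eq_dep} with closed unit balls.
If $M^2$ does not charge the pairs at distance exactly one, as for $M=\lambda\nu$, then closing the balls changes neither $Z$ nor $\eta$.
Section~\ref{sec_proof_sm} then applies verbatim with closed balls.

Insert $M|_{B\setminus D}=M|_B-M|_{B\cap D}$ into the absolutely convergent series defining $Z$ and expand.
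This gives the Kirkwood--Salsburg identity
\begin{equation}\label{eq_ks}
 Z(B\setminus D)=\sum_{n\ge0}\frac1{n!}\int_{(B\cap D)^n}h_n(y)\,Z(B\setminus U(y))\,M^n(\dd y)\,.
\end{equation}
Call a set \emph{small}, if all its points have mutual distance less than one.
For $A$ small and disjoint from the bounded set $T$, it reduces to
\begin{equation}\label{eq_fe}
 Z(T\cup A)=Z(T)-\int_AZ(T\setminus U(x))\,M(\dd x)\,.
\end{equation}

\section{Proofs around Shearer's point process}\label{sec_proof_sm}

Theorem~\ref{thm_sm} is the case of the next proposition where $R$ consists of all pairs.

\begin{Prop}\label{prop_main}
Let $M\in\Msh$ and $\xi\in\C(M)$. Let $R$ be a symmetric set of pairs of distinct points. Suppose that, almost surely, $R$ contains each pair of distinct points of $\xi$ at distance less than one. Let $\mathcal F$ be the class of functionals with $D_xD_yF\ge0$ for all $(x,y)\in R$. Then the conclusions of Theorem~\ref{thm_sm} hold for all $F\in\mathcal F$.
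\end{Prop}

\begin{proof}
For $F\in\mathcal F$ and $x\in\X$, the functional $F_x(\omega):=F(\omega\cup\{x\})$ lies in $\mathcal F$.
Let $\Delta_F(B):=\E F(\xi_B)-\E F(\eta_B)$.

\emph{A recursive inequality.}
Let $A$ be small and disjoint from the bounded set $T$.
Enumerate $\xi_A=\{x_1,\dots,x_n\}$. Then
\[
 F(\xi_{T\cup A})-F(\xi_T)=\sum_iD_{x_i}F(\xi_T\cup\{x_1,\dots,x_{i-1}\})
 \ge\sum_iD_{x_i}F(\xi_{T\setminus U(x_i)})\,,
\]
because each point removed from the $i$th term forms a pair in $R$ with $x_i$.
For $\eta$ in place of $\xi$, the hard core gives equality.
Both PPs satisfy~\eqref{eq_dep}.
Take expectations, subtract and use $D_xF=F_x-F$ to get
\begin{equation}\label{eq_rec}
 \Delta_F(T\cup A)\ge\Delta_F(T)+\int_A\bigl(\Delta_{F_x}(T\setminus U(x))-\Delta_F(T\setminus U(x))\bigr)M(\dd x)\,.
\end{equation}
Assume that $M\in\Mp$ and let $\phi_F:=\Delta_F/Z$. Suppose that
\begin{equation}\label{eq_hyp}
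 \forall x\in A:\qquad\phi_{F_x}(T\setminus U(x))\ge0
 \quad\text{and}\quad\phi_F(T\setminus U(x))\le\phi_F(T)\,.
\end{equation}
Then~\eqref{eq_rec} and~\eqref{eq_fe} give
\[
 \Delta_F(T\cup A)\ge\phi_F(T)\Bigl(Z(T)-\int_AZ(T\setminus U(x))M(\dd x)\Bigr)=\phi_F(T)Z(T\cup A)\,.
\]
Thus~\eqref{eq_hyp} implies $\phi_F(T)\le\phi_F(T\cup A)$.

\emph{The induction.}
Fix a countable partition of $\X$ into small cells.
Let $\mathcal B_j$ consist of the sets meeting at most $j$ cells.
The claim is that $\phi_F$ is increasing on $\mathcal B_j$, for all $F\in\mathcal F$.
As $\phi_F(\emptyset)=0$, this includes $\phi_F\ge0$ on $\mathcal B_j$.
The case $j=0$ is trivial. Assume the claim for $j-1$.

First, let $S\in\mathcal B_j$ meet the cell $C$.
Then $S\setminus C\in\mathcal B_{j-1}$, so~\eqref{eq_hyp} holds for $T=S\setminus C$ and $A=S\cap C$.
Hence
\begin{equation}\label{eq_cell}
 \phi_F(S\setminus C)\le\phi_F(S)\,.
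\end{equation}
This is trivial if $S$ misses $C$.

Second, let $T\sqcup A\in\mathcal B_j$, with $A$ a non-empty subset of a cell $C$.
For $x\in A$, one has $T\setminus U(x)\subseteq T\setminus C\in\mathcal B_{j-1}$.
The inductive hypothesis and~\eqref{eq_cell} give $\phi_{F_x}(T\setminus U(x))\ge0$ and
\[
 \phi_F(T\setminus U(x))\le\phi_F(T\setminus C)\le\phi_F(T)\,.
\]
So~\eqref{eq_hyp} holds and $\phi_F(T)\le\phi_F(T\cup A)$.
Each inclusion in $\mathcal B_j$ is a chain of at most $j$ such steps, which proves the claim.

\emph{Limits.}
Intersect a bounded set with the first $j$ cells and let $j\to\infty$.
Both $\Delta_F$ and $Z$ converge by dominated convergence.
This settles the case $M\in\Mp$.
For $M\in\Msh$ and $t<1$, (H1) gives $Z(B,tM)=\E(1-t)^{|\eta_B|}>0$.
The independent $t$-thinning of $\xi$ lies in $\C(tM)$ and inherits the condition on $R$.
So~\eqref{eq_sm} holds for the thinned PPs.
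As $F$ has bounded increments, thinning changes each side by $O(1-t)$. Let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_na}]
Let $\eta'$ be an independent copy of $\eta$ and $\xi:=\eta_A\cup\eta'_{\X\setminus A}$.
For $x\in A$, condition on $\eta'$ and apply~\eqref{eq_dep} to $\eta$. For $x\notin A$, exchange the roles.
This shows that $\xi\in\C(M)$.
By the hard core, Proposition~\ref{prop_main} applies with $R$ the set of pairs having exactly one point in $A$.
Let $F(\omega):=f(\omega\cap A)g(\omega\cap B)$.
For $x\in A$ and $y\in B$, one has $D_xD_yF=D_xf\cdot D_yg\ge0$.
For $y\notin A\cup B$, one has $D_yF=0$.
So $F\in\mathcal F$, and~\eqref{eq_sm} on $A\cup B$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_converse}]
Let $A$ be small with $M(A)\le1$.
Let $\xi_A$ have at most one point and intensity $M|_A$, and let $\xi$ be an independent Poisson PP of intensity $M$ outside $A$.
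Then $\xi\in\C(M)$.
The supermodular functional $\max(|\omega|-1,0)$ shows that $|\mu_A|\le1$ almost surely.
As $M$ is diffuse, each pair of points at distance less than one lies in such a set $A$ which is a union of two balls from a fixed countable base.
Hence $\mu$ is hard-core, and Lemma~\ref{lem_char} applies.
\end{proof}

\section{Proofs of the LLL}

Let $M\in\Mp$ be concentrated on a bounded set $S$.
Define
\[
 r(D):=\frac{Z(S\setminus D)}{Z(S)}\ge1\,,\qquad M^*(\dd x):=r(U(x))\,M(\dd x)\,.
\]
Up to sign, $M^*$ is the density of the hard-sphere model at fugacity $-M$.
Proposition~\ref{prop_bound} bounds $r$ in terms of this density, and Proposition~\ref{prop_onto} shows that every density occurs.

\begin{Prop}\label{prop_bound}
For all bounded $D$, one has $r(D)\le\Psi_{M^*}(D)$.
\end{Prop}

\begin{proof}
Dividing~\eqref{eq_ks} by $Z(S)$ gives
\begin{equation}\label{eq_ksr}
 r(D)=\sum_{n\ge0}\frac1{n!}\int_{D^n}h_n(y)\,r(U(y))\,M^n(\dd y)\,.
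\end{equation}
Its first two terms yield $r(D)\ge1+M^*(D)$.
Apply (H2) with $A=S\cap D\setminus D'$, $B=S\setminus(D\cup D')$ and $B'=S\setminus D$ to get
\[
 r(D\cup D')\le\frac{r(D)r(D')}{r(D\cap D')}\le\frac{r(D)r(D')}{1+M^*(D\cap D')}\,.
\]
Use this with $D=U(y_{<i})$ and $D'=U(y_i)$, for $i=2,\dots,n$, and substitute into~\eqref{eq_ksr}.
\end{proof}

\begin{Prop}\label{prop_onto}
For each $N\in\Mb$ concentrated on a bounded set $S$, there is an $M\in\Mp$ concentrated on $S$ with $M^*=N$.
\end{Prop}

\begin{proof}
Maximise
\[
 J(f):=\log Z(S,fN)+\int\log f\,\dd N
 \quad\text{over}\quad
 \mathcal K:=\{f\in L^2(N)\mid 0\le f\le2,\ fN\in\Msh\}\,.
\]
For $0\le f,g\le2$ and every $B$, a termwise estimate gives
\begin{equation}\label{eq_lip}
 |Z(B,fN)-Z(B,gN)|\le N(S)e^{2N(S)}\|f-g\|_\infty\,.
\end{equation}
So small positive constants lie in $\mathcal K$ and have finite $J$.

Let $0\le f_k\le2$ converge weakly to $f$.
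Testing against product functions shows that $f_k^{\otimes n}\to f^{\otimes n}$ weakly in $L^2(N^n)$.
Hence $Z(B,f_kN)\to Z(B,fN)$ for every $B$, and $\mathcal K$ is weakly compact.
The map $f\mapsto\int\log f\,\dd N$ is concave and, by Fatou's lemma, upper semicontinuous in norm.
So it is weakly upper semicontinuous, and $J$ has a maximiser $f$.

Let $M:=fN$.
As $Z$ is an avoidance function and $J(f)$ is finite, $Z(B,M)\ge Z(S,M)>0$ for all $B$.
By~\eqref{eq_lip}, $f_t:=(1+t\varphi)f$ lies in $\mathcal K$, for bounded $\varphi$ and small $t>0$, provided that $f_t\le2$.
In this case, maximality gives
\[
 0\ge\frac{\dd}{\dd t}J(f_t)\Big|_{t=0}=\int\varphi(x)\bigl(1-f(x)r(U(x))\bigr)N(\dd x)\,.
\]
All $\varphi\le0$ are allowed, so $f(x)\le f(x)r(U(x))\le1$ almost everywhere.
Therefore every bounded $\varphi$ is allowed, and $f(x)r(U(x))=1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lll}]
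Assume that $A$ and $B$ are disjoint.
Let $S$ be the set of points at distance less than two from $A\cup B$.
Proposition~\ref{prop_onto} gives an $\tilde M\in\Mp$ with $\tilde M^*=N|_S$. Let $r$ belong to $\tilde M$.
For $D=A$, and for $D=U(x)$ with $x\in A\cup B$, all sets occurring in~\eqref{eq_psi} lie in $S$.
Thus Proposition~\ref{prop_bound} gives $r(D)\le\Psi_N(D)$ for these $D$.
On $A\cup B$, it follows that
\[
 \tilde M(\dd x)=\frac{N(\dd x)}{r(U(x))}\ge\frac{N(\dd x)}{\Psi_N(U(x))}\ge M(\dd x)\,.
\]
By (H2), $M|_{A\cup B}\in\Mp$ and
$z(A,B,M)\ge z(A,S\setminus A,\tilde M)=1/r(A)\ge1/\Psi_N(A)$.
The bound $\Psi_N(A)\le e^{N(A)}$ is immediate.

Now let $S$ be a finite forest, $M\in\Mp$ and $N:=M^*$.
A hard-core tuple $y$ in $U(x)$ of length $n\ge2$ consists of distinct neighbours of $x$.
All its overlaps equal $\{x\}$, and~\eqref{eq_ksr} gives $r(\{x\})=1+N(\{x\})$.
The sets $U(y_i)\setminus\{x\}$ lie in different components of $S\setminus\{x\}$, and $Z$ factorises over components.
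So $r(U(y))=r(\{x\})^{1-n}\prod_ir(U(y_i))$.
By~\eqref{eq_ksr}, $r(U(x))=\Psi_N(U(x))$, which is~\eqref{eq_lll} with equality.
\end{proof}

The rest of the paper takes place in $\R^d$.
Let $L:=p*p$, so that $L(x-y)=\nu(U(x)\cap U(y))$.
Write $L(r)$ for its value at radius $r$.
Then $\int L=1$, $\int_UL=\tau_3$ and $\int L^2=\tau_4$.
Let $\theta:=\int_UL^2$, and let $\kappa$ be the probability that three uniform points in $U$ form a small set.
For a tuple $y$, let $c(x)$ count the balls $U(y_i)$ containing $x$.
The overlaps of $y$ sum to
\begin{equation}\label{eq_omega}
 \Omega:=\int\max(c-1,0)\,,\qquad\text{and}\qquad
 \prod_i\bigl(1+m\nu(U(y_i)\cap U(y_{<i}))\bigr)\ge1+m\Omega\,.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor_discs}]
For $d=2$, one has $L(1)=\frac23-\frac{\sqrt3}{2\pi}\in[0.391,0.392]$.
The cluster integrals of the third and fourth virial coefficients are known exactly~\cite{Ro,He}:
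\begin{gather*}
 \tau_3=1-\frac{3\sqrt3}{4\pi}\,,\qquad\tau_4=1-\frac{16}{3\pi^2}\,,\qquad
 \theta=1-\frac{\sqrt3}\pi-\frac5{6\pi^2}\,,\\
 6\theta-3\tau_4-\kappa=2-\frac{9\sqrt3}{2\pi}+\frac{10}{\pi^2}\,.
\end{gather*}
Thus $1-\tau_3<0.4135$ and $\tau_4-\theta>0.0953$.
Let $g_n:=\int_{U^n}h_n$.
Inclusion--exclusion gives $g_3=1-3\tau_3+3\theta-\kappa=\frac{3\sqrt3}{4\pi}-\frac7{2\pi^2}<0.0589$.
Two points of $U$ at distance at least one subtend an angle larger than $\pi/3$ at the origin.
The law of uniform spacings on a circle gives $g_4\le3^{-3}$, $g_5\le6^{-4}$ and $g_n=0$ for $n\ge6$.

Take $m=5/2$ in~\eqref{eq_hom}. The terms $n=0,1$ of $\Psi_{m\nu}(U)$ sum to $3.5$.
The term $n=2$ is $\frac m2\int\frac t{1+t}$, with $t=mL\in[0,1]$, over the annulus $1\le|x|<2$ of measure $3$.
Since
\[
 \frac{1+60t-25t^2}{72}-\frac t{1+t}=\frac{(5t-1)^2(1-t)}{72(1+t)}\ge0\,,
\]
this term is at most $\frac5{288}\bigl(3+150(1-\tau_3)-\frac{625}4(\tau_4-\theta)\bigr)<0.8704$.
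For $n\ge3$, use $\Omega\ge\int_U(c-1)\ge nL(1)-1$.
The $n$th term is then at most $\frac{m^n}{n!}g_n/(1+m(0.391n-1))$.
For $n=3,4,5$, this is less than $0.1071$, $0.0251$ and $0.0002$.
Hence $\lambda_2\ge2.5/4.5028>0.555$.
\end{proof}

\section{Proof of Theorem~\ref{thm_threshold}}\label{sec_proof_threshold}

Asymptotic notation refers to $d\to\infty$. Let $\eps_d:=0.71^d$ and
\[
 G(a):=\log a-a+\frac{\tau_3}2a^2+\Bigl(\frac{\tau_4}2-\theta\Bigr)a^3\,.
\]
By Lemma~\ref{lem_est} below, the assertion is that $\log\lambda_d=G(1)+(\frac12+o(1))\tau_3^2$.

\subsection{Estimates in high dimension}

\begin{Lem}\label{lem_est}
\begin{itemize}
\item[(a)] The asymptotics~\eqref{eq_tau} hold, $\theta\sim\frac43\tau_3^2$, and $\eps_d=o(\tau_3^2)$.
\item[(b)] For each fixed $C$, one has $\sum_{j\ge5}j^C\|p^{*j}\|_\infty=O(0.7^d)$.
\item[(c)] One has $\tau_3^2\le\theta\le\tau_4$. Each of $\tau_3\tau_4$, $\int L^3$ and $\kappa$ is $O(\eps_d)$.
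\end{itemize}
\end{Lem}

\begin{proof}
(a) The lens $U(0)\cap U(x)$ lies in a ball of radius $(1-|x|^2/4)^{1/2}$, so $L(r)\le(1-r^2/4)^{d/2}$.
Uniformly on compact subsets of $]0,2[$,
\[
 L(r)=\frac{2V_{d-1}}{V_d}\int_{r/2}^1(1-t^2)^{(d-1)/2}\dd t\sim\frac4{r\sqrt{2\pi d}}\Bigl(1-\frac{r^2}4\Bigr)^{(d+1)/2}\,.
\]
Apply Laplace's method to $\int d\,r^{d-1}L(r)^j\dd r$.
On $[0,1]$ and for $j=1,2$, the endpoint $r=1$ dominates and gives $L(1)^j/(1-j/3)$.
So $\tau_3\sim\frac32L(1)$ and $\theta\sim3L(1)^2$.
On $[0,2]$ and for $j=2$, the maximum at $r^2=4/3$ gives the order of $\tau_4$.

(b) For $1<q\le2$ with conjugate $q'$, the sharp Hausdorff--Young inequality~\cite{Be} states that $\|\hat f\|_{q'}\le(q^{1/q}/q'^{1/q'})^{d/2}\|f\|_q$, with Lebesgue norms.
Take $f=\one_U/V_d$ and $q'=j$ to get
\[
 \|p^{*j}\|_\infty\le V_d\|\hat f\|_j^j\le\Bigl(\frac1j\Bigl(\frac j{j-1}\Bigr)^{j-1}\Bigr)^{d/2}\,.
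\]
The base is $125/256<0.49$ for $j=5$, and at most $e/j<0.49$ for $j\ge6$. Summation gives (b).

(c) The Cauchy--Schwarz inequality gives $\tau_3^2\le\theta$, and~\eqref{eq_tau} gives $\tau_3\tau_4=O((2/3)^d)$.
As $r(1-r^2/4)^{3/2}<0.65$, one has $\int L^3\le2d\cdot0.65^{d-1}$.
The triples counted by $\kappa$ lie in the ellipsoid $\sum_i|y_i|^2+\sum_{i<j}|y_i-y_j|^2<6$, whose quadratic form has determinant $16^d$.
By Stirling's formula, $\kappa\le6^{3d/2}4^{-d}V_{3d}/V_d^3=O(d\,2^{-d/2})$.
\end{proof}

Let $\E_a$ refer to a Poisson PP $\{y_i\}$ of intensity $a\nu$ on $U$.
Let $H$ count its pairs at distance less than one.

\begin{Lem}\label{lem_poisson}
Uniformly in $0<a\le e^2$ and $w=O(\tau_4)$,
\[
 \log\bigl(\Pb_a(H=0)-w\bigr)=-\frac{a^2}2\tau_3+\frac{a^3}2\theta-w+O(\eps_d)\,.
\]
\end{Lem}

\begin{proof}
The Mecke formula gives $\E_aH=\frac{a^2}2\tau_3$ and $\E_a\binom H2=\frac{a^3}2\theta+\frac{a^4}8\tau_3^2$.
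Three pairs form a triangle, a star, a path or a disconnected graph.
Up to constants, these contribute to $\E_a\binom H3$ at most $\kappa$, $\int L^3$, $\int L\,(p*L)=\tau_5$ and $\theta\tau_3+\tau_3^3$.
All are $O(\eps_d)$. By the Bonferroni inequalities,
\[
 \Pb_a(H=0)=1-\frac{a^2}2\tau_3+\frac{a^3}2\theta+\frac{a^4}8\tau_3^2+O(\eps_d)\,.
\]
In the logarithm, the quadratic term cancels $\frac{a^4}8\tau_3^2$ up to $O(\tau_3\tau_4)$.
\end{proof}

\subsection{The lower bound}

Let $m:=1+\tau_3$. By~\eqref{eq_omega}, $\Psi_{m\nu}(U)\le e^m\,\E_m\bigl(\one[H=0]/(1+m\Omega)\bigr)$.
Let $Q:=\int\binom c2=\sum_{i<j}L(y_i-y_j)$ and $T:=\int\binom c3$.
Then $Q-T\le\Omega\le Q$.
With $1/(1+t)\le1-t+t^2$, this gives
\[
 \frac{\one[H=0]}{1+m\Omega}\le\one[H=0]-mQ+mHQ+mT+m^2Q^2\,.
\]
The Mecke formula yields $\E_mQ=\frac{m^2}2\tau_4$, $\E_mT=\frac{m^3}6\int L^3$ and
\begin{align*}
 \E_m(HQ)&=\frac{m^2}2\theta+m^3\int_UL\,p^{*3}+\frac{m^4}4\tau_3\tau_4\,,\\
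 \E_m(Q^2)&=\frac{m^2}2\int L^3+m^3\int_U(p^{*3})^2+\frac{m^4}4\tau_4^2\,.
\end{align*}
The two integrals over $U$ are at most $\tau_5$ and $\tau_6$.
So Lemma~\ref{lem_poisson} applies with $w=\frac{m^3}2(\tau_4-\theta)+O(\eps_d)$, and
\[
 \log\lambda_d\ge\log\frac m{\Psi_{m\nu}(U)}\ge G(m)-O(\eps_d)=G(1)+\frac{\tau_3^2}2-O(\eps_d)\,.
\]

\subsection{The upper bound}

Let $\lambda\nu\in\Mp$.
For bounded $B$, let $u(x,B):=\lambda Z(B\setminus U(x))/Z(B)\ge\lambda$.
By (H2), $u$ increases in $B$.
Extend it to unbounded $B$ as a monotone limit in $[\lambda,\infty]$.
Telescoping in~\eqref{eq_ks} and monotone convergence give
\begin{equation}\label{eq_ksu}
 u(x,B)=\lambda\sum_{n\ge0}\frac1{n!}\int_{(B\cap U(x))^n}h_n(y)\prod_{i=1}^nu(y_i,B\setminus U(y_{<i}))\,\nu^n(\dd y)\,.
\end{equation}
The open ball $A$ of radius $1/2$ is small. Thus~\eqref{eq_fe} and $Z>0$ imply that
\begin{equation}\label{eq_apriori}
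 \int_Au(x,\R^d\setminus A)\,\nu(\dd x)\le1\,.
\end{equation}
The plan is to iterate lower bounds through~\eqref{eq_ksu} until they violate~\eqref{eq_apriori}.

Let $a>0$ and let $k\ge0$ be even and integrable.
Call $(a,k)$ \emph{admissible}, if $u(x,\R^d\setminus D)\ge a\exp(-k*\one_D(x))$ for all $x$ and $D$.
For $\zeta\ge0$, let
\[
 \Xi_k(\zeta):=\sum_{n\ge0}\frac1{n!}\int h_n(y)\prod_{i<j}e^{-k*p(y_i-y_j)}\prod_i\zeta(y_i)\,\nu^n(\dd y)\,.
\]

\begin{Lem}\label{lem_step}
If $(a,k)$ is admissible and $0<a'\le\lambda\,\Xi_k(ap)$, then $(a',a(p+p*k))$ is admissible.
\end{Lem}

\begin{proof}
Insert the admissible bound into~\eqref{eq_ksu} and use $\one_{D\cup U(y_{<i})}\le\one_D+\sum_{j<i}\one_{U(y_j)}$.
This gives $u(x,\R^d\setminus D)\ge\lambda\,\Xi_k(\zeta)$, with $\zeta:=a\one_{U(x)\setminus D}\,e^{-k*\one_D}$.
All pair factors lie in $[0,1]$, so $\Xi_k(\zeta+\zeta')\le\Xi_k(\zeta)\exp(\int\zeta')$ for $\zeta'\ge0$.
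Choose $\zeta':=a\one_{U(x)}-\zeta$.
Then $\Xi_k(\zeta+\zeta')=\Xi_k(ap)$ and
\[
 \int\zeta'\le a\int_{U(x)}(\one_D+k*\one_D)=a(p+p*k)*\one_D(x)\,.\qedhere
\]
\end{proof}

Fix $\gamma>0$.
Suppose that, for arbitrarily large $d$, one has $\lambda\nu\in\Mp$ with $\log\lambda=G(1)+(\frac12+\gamma)\tau_3^2$.
It suffices to derive a contradiction for large $d$. Note that $\lambda\ge1/e$.
Fix $b\in\,]0,1/5[$ with $\frac1{2-4b}+b<\frac12+\gamma$.
Constants may now depend on $b$.

\emph{The sequence.}
Define increasing numbers $a_n=e^{s_n}$ in two stages.
Start from $s_0:=-1$ and put
\[
 s_{n+1}:=s_n+b(s_n^2+\tau_3^2)
\]
until the first index $n_1$ with $s_{n_1}>2$. Note that $s_{n_1}<3$.
Then put $a_{n+1}:=2a_n$ until the first index $n_2$ with $a_{n_2}\ge d$.
Finally, put $a_{n_2+1}:=e^{d-1}/2$.
Let $k_0:=0$ and $k_{n+1}:=a_n(p+p*k_n)$. Explicitly,
\[
 k_n=\sum_{j=1}^n\Pi_{n,j}\,p^{*j}\,,\qquad\Pi_{n,j}:=a_{n-1}\cdots a_{n-j}\,.
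\]
If $i<n_1$ and $s_i>0$, then $s_{i+1}\ge s_i(1+bs_i)$, whence $1/s_{i+1}\le1/s_i-b/2$.
So $s_{n-j}\le2/(bj)$, and thus $\Pi_{n,j}\le(ej)^{2/b}$, for $1\le j\le n\le n_1$.
The numbers $a_{n_1},\dots,a_{n_2}$ have product at most $(2d)^{1+\log_2d}$.
Hence
\begin{equation}\label{eq_pi}
 \Pi_{n,j}\le e^{o(d)}j^{2/b}\qquad\text{uniformly in }1\le j\le n\le n_2+1\,.
\end{equation}

\emph{Admissibility.}
The pair $(a_0,k_0)$ is admissible, as $a_0\le\lambda$.
By Lemma~\ref{lem_step}, all $(a_n,k_n)$ are admissible, provided that
\begin{equation}\label{eq_need}
 a_{n+1}\le\lambda\,\Xi_{k_n}(a_np)\qquad\text{for all }n\le n_2\,.
\end{equation}
The inequality $e^{-t}\ge1-t$ and the Mecke formula give
\begin{equation}\label{eq_xi}
 \Xi_{k_n}(a_np)\ge e^{a_n}\bigl(\Pb_{a_n}(H=0)-w_n\bigr)\,,\qquad
 w_n:=\frac{a_n^2}2\int_{\R^d\setminus U}L\,(k_n*p)\,.
\end{equation}
By~\eqref{eq_pi}, Lemma~\ref{lem_est}(b) and $a_{n-1}\le a_n\le2d$,
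\[
 w_n\le\frac{a_n^2}2\Bigl(a_n(\tau_4-\theta)+\sum_{j=2}^n\Pi_{n,j}\tau_{j+3}\Bigr)
 \le\frac{a_n^3}2(\tau_4-\theta)+O(\eps_d)\,.
\]

Let $n<n_1$. Lemma~\ref{lem_poisson} and~\eqref{eq_xi} give $\log\bigl(a_n/\Xi_{k_n}(a_np)\bigr)\le G(a_n)+O(\eps_d)$.
So~\eqref{eq_need} follows from
\begin{equation}\label{eq_max}
 \max_{-1\le s\le2}\bigl(G(e^s)+bs^2\bigr)+b\tau_3^2+O(\eps_d)\le\log\lambda\,.
\end{equation}
On $[-1,2]$, one has $e^s-1-s\ge s^2/3$, so $G(e^s)-G(1)\le-s^2/3+O(\tau_3|s|)$.
Hence the maximum is attained at some $s=O(\tau_3)$.
There, $G(e^s)-G(1)=-s^2/2+\tau_3s+O(\eps_d)$.
The maximum is therefore at most $G(1)+\tau_3^2/(2-4b)+O(\eps_d)$.
The choice of $b$ and $\eps_d=o(\tau_3^2)$ give~\eqref{eq_max} for large $d$.

Let $n_1\le n\le n_2$, so that $7<a_n\le2d$.
Then $\Pb_{a_n}(H=0)-w_n\ge1-2d^2\tau_3-w_n\ge1/2$ for large $d$.
By~\eqref{eq_xi}, $\lambda\,\Xi_{k_n}(a_np)\ge e^{a_n-1}/2$.
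This is at least $2a_n$, and at least $e^{d-1}/2$ for $n=n_2$.
Thus~\eqref{eq_need} holds throughout.

\emph{The contradiction.}
Let $k:=k_{n_2+1}$.
By~\eqref{eq_pi}, $\|p^{*j}\|_\infty\le1$ and Lemma~\ref{lem_est}(b), one has $\|k\|_\infty\le e^{o(d)}$.
As $\nu(A)=2^{-d}$, it follows that $k*\one_A\le1$ for large $d$.
Admissibility of $(e^{d-1}/2,k)$ and~\eqref{eq_apriori} give $2^{-d}e^{d-2}/2\le1$, which fails for large $d$.
Hence $\log\lambda_d\le G(1)+(\frac12+o(1))\tau_3^2$, matching the lower bound.
\qed

\end{document}
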